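\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Tight Euclidean $4$-designs and their Seidel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cubature formula of degree $4$ for a spherically symmetric measure on $\R^n$, not carried by one sphere, has at least $\binom{n+2}{2}$ nodes.
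The formulas attaining this bound are the tight Euclidean $4$-designs.
We prove that, for large $n$, they can exist only if $n+3$ is an odd square, with no assumption on the weights or on the number of spheres.
For almost all $n$, we raise the bound for formulas with positive weights by $n^{1/2-o(1)}$.
We also prove that, for every $n\geqslant 7$, the tight Euclidean $4$-designs on two spheres all come from tight spherical $5$-designs in $\R^{n+1}$.
\end{abstract}

\section{Introduction}

The letters $I$ and $J$ stand for identity and all-ones matrices, and $(x,y)$ is the standard inner product.
All spheres are centred at the origin, and $\{0\}$ counts as a sphere.
Let $n\geqslant 2$.
A \textbf{Euclidean $4$-design} is a finite set $X\subset\R^n$ with positive weights $\lambda_x$ such that
\[
\sum_{x\in X}\lambda_x f(gx)=\sum_{x\in X}\lambda_x f(x)
\]
for every $g\in O(n)$ and every polynomial $f$ of degree at most $4$.
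This notion is due to Neumaier and Seidel~\cite{NS}.
We call the design \textbf{proper} if it is not contained in a single sphere.
Every cubature formula of degree $4$ with positive weights for the Gaussian measure or the unit ball is a proper Euclidean $4$-design.
The same holds for any $O(n)$-invariant measure with finite fourth moments that is not carried by one sphere.

A proper Euclidean $4$-design satisfies the classical bound~\cite{DS,Stroud}
\begin{equation}
\label{eqn:bound}
|X|\geqslant\binom{n+2}{2},
\end{equation}
and it is called \textbf{tight} if equality holds.
Tight designs are the analogues of Gaussian quadrature in this setting, and we are concerned with the following question.

\begin{question}
\label{que:main}
For which $n$ does $\R^n$ contain a tight Euclidean $4$-design?
\end{question}

Neumaier and Seidel expected that there would be no nontrivial examples.
Bannai and Bannai~\cite{BB06} found one in the plane.
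They also showed that a tight design with constant weight consists of the origin together with a tight spherical $4$-design.
Further examples are known for $n=4,5,6,22$; see~\cite{EtB}.
For the Gaussian measure, the formulas with constant weight or on two spheres were determined in~\cite{BB05}; see also~\cite{HS}.
For two spheres and arbitrary weights, Bannai and Bannai~\cite{BB10} used coherent configurations to obtain restrictions and a family of feasible parameters.
As far as we know, no dimension had been excluded without an assumption of this kind on the weights, the measure, or the spheres.
The difficulty is that the radii and weights are real parameters, so that the usual integrality arguments do not apply.

A set of lines is \textbf{equiangular} with cosine $1/a$ if unit vectors on any two of them have inner product $\pm1/a$.
There are at most $d(d+1)/2$ equiangular lines in $\R^d$, and equality is equivalent to the existence of a tight spherical $5$-design~\cite{DGS,LS}.
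The \textbf{lift} of a proper design $X$ is the set of lines in $\R^{n+1}$ obtained by appending to each $x\in X$ a last coordinate $R>0$, where
\[
R^2=\frac{\sum_x\lambda_x|x|^4}{(n+2)\sum_x\lambda_x|x|^2}.
\]
Our first main result answers Question~\ref{que:main} for all large $n$ outside a sparse set.

\begin{theorem}
\label{thm:tight}
Let $\varepsilon>0$.
For all sufficiently large $n$, if $X$ is a tight Euclidean $4$-design in $\R^n$ then
\begin{enumerate}
\item[(a)] $n+3$ is the square of an odd integer;
\item[(b)] after at most $\varepsilon n^2$ lines are removed, the lift of $X$ is equiangular with cosine $1/\sqrt{n+3}$.
\end{enumerate}
\end{theorem}

Our second main result improves \eqref{eqn:bound} by an unbounded amount.
Denote by $\Delta(m)$ the distance from $m$ to the nearest odd square.
Note that $\Delta(m)\geqslant\sqrt m/\log m$ for a set of integers $m$ of density one.

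\begin{theorem}
\label{thm:excess}
For all sufficiently large $n$, every proper Euclidean $4$-design $X\subset\R^n$ satisfies
\[
|X|\geqslant\binom{n+2}{2}-1+10^{-5}\Delta(n+3).
\]
\end{theorem}

We have not tried to optimise the constant.
One consequence concerns isometric embeddings of $\ell_2^d$ into $\ell_4^M$.
The classical bound here is $M\geqslant\binom{d+1}{2}$, and it is strict unless a tight spherical $5$-design exists~\cite{LV,Reznick}.

\begin{corollary}
\label{cor:embed}
For all sufficiently large $d$, if $\ell_2^d$ embeds linearly and isometrically into $\ell_4^M$ then $M\geqslant\binom{d+1}{2}-1+10^{-5}\Delta(d+2)$.
\end{corollary}

For two spheres, we obtain an exact statement in every dimension from $7$ on.

\begin{theorem}
\label{thm:two}
Let $n\geqslant 7$ and let $X\subset\R^n$ be a tight Euclidean $4$-design contained in two spheres.
Then the lift of $X$ is a set of $\binom{n+2}{2}$ equiangular lines in $\R^{n+1}$.
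\end{theorem}

Tight spherical $5$-designs do not exist in dimensions $47$ and $79$, nor in infinitely many other dimensions of the form $a^2-2$ with $a$ odd~\cite{BMV,NV,Xu}.
Hence, in Theorem~\ref{thm:two}, either $n=22$ or $n\geqslant118$.

Conversely, every tight spherical $5$-design in $\R^{n+1}$ gives tight Euclidean $4$-designs in $\R^n$ (Remark~\ref{rem:converse}).
Excluding the dimensions left by Theorem~\ref{thm:tight} is therefore at least as hard as the open existence problem for tight spherical $5$-designs.
We do not decide those dimensions, and we do not compute the threshold for $n$ in Theorem~\ref{thm:tight}.
We expect that the removal of lines in part (b) is unnecessary.

\begin{conjecture}
For large $n$, the lift of every tight Euclidean $4$-design in $\R^n$ is equiangular.
\end{conjecture}

Our starting point is the classical reproducing kernel description of cubature formulas~\cite{Mysovskikh}.
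It shows that most of the lift is nearly equiangular.
The signs of the inner products form a Seidel matrix, and the integrality of its characteristic polynomial forces an odd integer eigenvalue of very large multiplicity.
This is an approximate form of Neumann's theorem~\cite{LS}.
For tight designs, we then show that most angles take their expected values exactly.
We finish with Gerzon's bound modulo a prime; equiangular lines over finite fields are studied in~\cite{GIJM}.
For related recent work on unweighted spherical designs that miss the tight bound by one point, see Glazyrin and Nozaki~\cite{GN}.

Section~\ref{sec:prelims} collects the facts about matrices that we need.
Section~\ref{sec:lift} computes the angles of the lift.
Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}.
Section~\ref{sec:seidel} introduces the Seidel matrix of a design and proves Theorem~\ref{thm:excess} and Corollary~\ref{cor:embed}.
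Theorem~\ref{thm:tight} is proved in Section~\ref{sec:exact}.

\section{Algebraic preliminaries}
\label{sec:prelims}

A \textbf{Seidel matrix} is a symmetric matrix with zero diagonal and all other entries $\pm1$.
We start with some standard facts.

\begin{proposition}
\label{pro:lines}
Suppose there are $M$ equiangular lines in $\R^d$ with cosine $1/a$.
\begin{enumerate}
\item[(a)] If $M>2d$ then $a$ is an odd integer.
\item[(b)] If $M\geqslant2d$ then $a^2$ is an integer.
\item[(c)] If $a^2>d$ then $M\leqslant d(a^2-1)/(a^2-d)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (a) and (c) are Neumann's theorem and the relative bound~\cite{LS}.
In (b), the number $-a$ is an eigenvalue, of multiplicity at least $M/2$, of a Seidel matrix of order $M$.
If it is rational then it is an integer.
Otherwise it has exactly one other conjugate, and the two exhaust the spectrum.
Since the trace is zero, that conjugate is $a$, and so $a^2\in\mathbb Z$.
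\end{proof}

We write $\|E\|_1$ for the sum of the singular values of $E$, and $\circ$ for the entrywise product.

\begin{lemma}
\label{lem:norm}
\begin{enumerate}
\item[(a)] If $E_{xy}=(p_x,p'_y)$ for vectors with $|p_x|=|p'_x|$, then $\|E\|_1\leqslant\sum_x|p_x|^2$.
\item[(b)] If $\rank(C-E)\leqslant r$, then the singular values of $C$ other than the $r$ largest have sum at most $\|E\|_1$.
In particular, for $t>0$, at most $r+\|E\|_1/t$ singular values of $C$ are at least $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the inequality $\|P^\top P'\|_1\leqslant\|P\|_F\|P'\|_F$ for the Frobenius norm.
For (b), the $(i+r)$th singular value of $C$ is at most the $i$th singular value of $E$, by Weyl's inequality.
\end{proof}

Next we give the approximate form of Proposition~\ref{pro:lines} (a).

\begin{lemma}
\label{lem:neumann}
Let $S$ be a Seidel matrix of order $M$, let $t>0$, and suppose that $S+tI=H+E$ with $\rank H\leqslant d$, where $d\geqslant1$.
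Let $a$ be an integer nearest to $t$.
Then
\[
\rank(S+aI)\leqslant3\|E\|_1+d\log_2(1+2M+2t).
\]
Furthermore, if $\rank(S+aI)\leqslant M/2$ and $M\geqslant4d$, then $a$ is odd and $|a-t|\leqslant4\|E\|_1/M$.
\end{lemma}
\begin{proof}
Let $\nu_1,\dots,\nu_M$ be the eigenvalues of $S+tI$, in decreasing order of absolute value.
Then $|\nu_i|\leqslant M+t$, and $\sum_{i>d}|\nu_i|\leqslant\|E\|_1$ by Lemma~\ref{lem:norm} (b).
The eigenvalues of $S+aI$ are the numbers $\nu_i+a-t$, and $2|\nu_i+a-t|\leqslant1+2|\nu_i|$.
Up to sign, the product of the nonzero ones is a coefficient of the characteristic polynomial of $S+aI$, so it is a nonzero integer.
Hence
\[
2^{\rank(S+aI)}\leqslant\prod_{i=1}^M(1+2|\nu_i|)\leqslant(1+2M+2t)^d\exp(2\|E\|_1),
\]
which gives the first statement.

If $a$ were even then $S+aI\equiv J-I\pmod2$, and its rank would be at least $M-1>M/2$.
Finally, at least $M/2$ of the $\nu_i$ equal $t-a$, whence $(M/2-d)|a-t|\leqslant\|E\|_1$.
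\end{proof}

Our last lemma says that two large equiangular systems cannot share a space if they are orthogonal modulo a suitable prime.

\begin{lemma}
\label{lem:modp}
Suppose that vectors in $\R^d$ have Gram matrix
\[
\begin{pmatrix}S_1+aI&\gamma C\\ \gamma C^\top&S_2+aI\end{pmatrix},
\]
where $S_i$ is a Seidel matrix of order $M_i\geqslant 1$, the matrix $C$ is integral, $a\in\mathbb Z$, and $\gamma^2\in\mathbb Q$.
Suppose that a prime $p$ divides the numerator of $\gamma^2$ in lowest terms, but does not divide $a^2-1$.
Then
\[
\sqrt{2(M_1-1)}+\sqrt{2(M_2-1)}\leqslant d+2.
\]
\end{lemma}
\begin{proof}
Let $r_i$ be the rank of $S_i+aI$ over $\mathbb F_p$.
Over $\mathbb F_p$, the entrywise square of this matrix has rank at most $r_i(r_i+1)/2$.
It equals $(a^2-1)I+J$, whose rank is at least $M_i-1$.
Thus $r_i+1\geqslant\sqrt{2(M_i-1)}$.

Being symmetric, $S_i+aI$ has a principal submatrix $G_i$ of order $r_i$ that is invertible modulo $p$.
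The corresponding $r_1+r_2$ vectors have Gram determinant
\[
\det G_1\cdot\det\left(G_2-\gamma^2C_0^\top G_1^{-1}C_0\right),
\]
where $C_0$ is a submatrix of $C$.
This rational number is congruent to $\det G_1\det G_2$ modulo $p$, so it is nonzero.
Therefore $r_1+r_2\leqslant d$.
\end{proof}

\section{Lifts and their angles}
\label{sec:lift}

In the rest of the paper, $X$ is a proper Euclidean $4$-design in $\R^n$, and
\[
d:=n+1,\qquad m:=n+3,\qquad\beta:=1-\frac1m,\qquad N:=\binom{n+2}{2}=\frac{d(d+1)}2.
\]
By invariance, the first and third moments of $X$ vanish, and there are $\mu_2,\mu_4>0$ with
\[
\sum_x\lambda_x(x,v)^2=\mu_2|v|^2,\qquad\sum_x\lambda_x(x,v)^4=3\mu_4|v|^4\qquad(v\in\R^n).
\]
We have $R^2=\mu_4/\mu_2$.
Rescaling the points and the weights does not change the lift, so we assume that $\mu_2=\mu_4=1/2$.

Let $e$ be the last standard basis vector of $\R^d$, identify $\R^n$ with $e^\perp$, and define
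\[
u_x:=\frac{x+e}{|x+e|},\qquad\omega_x:=\lambda_x|x+e|^4,\qquad s_x:=(u_x,e)^2=\frac1{1+|x|^2},\qquad\sigma_x:=s_x-\frac1m.
\]
Expanding by the binomial theorem, we find that
\begin{equation}
\label{eqn:quartic}
\sum_x\omega_x(u_x,v)^4=\tfrac32|v|^4+c\,(e,v)^4\qquad(v\in\R^d),
\end{equation}
where $c:=\sum_x\lambda_x-3/2$.
Polarising, for symmetric matrices $P$ and $Q$ of order $d$ we obtain
\begin{equation}
\label{eqn:polar}
\sum_x\omega_x(u_x^\top Pu_x)(u_x^\top Qu_x)=\tr(PQ)+\tfrac12\tr P\tr Q+c\,(e^\top Pe)(e^\top Qe).
\end{equation}
Set $\theta:=1+c\beta$.

\begin{lemma}
\label{lem:moments}
The following identities hold.
\begin{enumerate}
\item[(a)] $\sum_x\omega_xs_x(1-s_x)=n/2$ and $\sum_x\omega_x(1-s_x)^2=n(n+2)/2$.
\item[(b)] $\sum_x\omega_x\sigma_x(1-s_x)=0$.
\item[(c)] $\sum_x\omega_x\sigma_x^2=\beta\theta$. In particular, $\theta>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
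Taking $P,Q\in\{I,ee^\top\}$ in \eqref{eqn:polar} gives
\[
\sum_x\omega_x=\frac{dm}2+c,\qquad\sum_x\omega_xs_x=\frac m2+c,\qquad\sum_x\omega_xs_x^2=\frac32+c.
\]
Each identity is a linear combination of these three.
Since $X$ is proper, the $\sigma_x$ are not all zero.
\end{proof}

Define
\begin{equation}
\label{eqn:rho}
\rho:=\frac c\theta=\frac1\beta-\frac1{\beta\theta}.
\end{equation}
Thus $\rho<m/(m-1)$.
By Lemma~\ref{lem:moments} (c), we also have
\begin{equation}
\label{eqn:mass}
\sum_x\omega_x|\rho|\sigma_x^2=1-\theta<1\qquad\text{if }\rho<0.
\end{equation}

\begin{proposition}
\label{pro:angles}
Let $k=|X|-N$.
There are vectors $z_x\in\R^k$ with $\sum_x\omega_x|z_x|^2=k$ such that
\begin{align}
m(u_x,u_y)^2&=1+m\rho\,\sigma_x\sigma_y-m(z_x,z_y)\qquad(x\ne y),\label{eqn:off}\\
1/\omega_x&=\beta-\rho\,\sigma_x^2+|z_x|^2.\label{eqn:diag}
\end{align}
\end{proposition}
\begin{proof}
Equip the $N$-dimensional space of symmetric matrices of order $d$ with the inner product $\tr(PQ)$.
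Let $\Phi$ be the operator that represents the form \eqref{eqn:polar}, and let $F=ee^\top-I/m$.
The inverse of $P\mapsto P+\frac12(\tr P)I$ is $P\mapsto P-\frac1m(\tr P)I$, which sends $ee^\top$ to $F$.
Since $\theta\ne0$, the formula for the inverse of a rank-one update gives
\[
\Phi^{-1}(P)=P-\tfrac1m(\tr P)I-\rho\tr(FP)F.
\]
Hence
\[
\Gamma_{xy}:=\tr\left(u_xu_x^\top\,\Phi^{-1}(u_yu_y^\top)\right)=(u_x,u_y)^2-\tfrac1m-\rho\,\sigma_x\sigma_y.
\]
Now $\Phi=UU^\top$, where the columns of $U$ are the $\sqrt{\omega_x}\,u_xu_x^\top$.
Therefore $U^\top\Phi^{-1}U=(\sqrt{\omega_x\omega_y}\,\Gamma_{xy})$ is an orthogonal projection of rank $N$.
The complementary projection has rank and trace $k$, and we write it as the Gram matrix of vectors $\sqrt{\omega_x}\,z_x\in\R^k$.
\end{proof}

We end the section by reversing the construction.

\begin{remark}
\label{rem:converse}
Suppose that unit vectors $u_i\in\R^d$ on distinct lines, with weights $\omega_i>0$, satisfy $\sum_i\omega_i(u_i,v)^4=\frac32|v|^4$.
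Choose a unit vector $e$ orthogonal to none of them.
Give the point $u_i/(u_i,e)-e$ of $e^\perp$ the weight $\omega_i(u_i,e)^4$.
These points satisfy \eqref{eqn:quartic} with $c=0$, so their moments up to degree $4$ are $O(n)$-invariant.
They do not lie on one sphere, since the three sums in the proof of Lemma~\ref{lem:moments} would then give $m=3d$.
Thus they form a proper Euclidean $4$-design whose lift is the given set of lines.

A set of $N$ equiangular lines in $\R^d$ satisfies the hypothesis with equal weights~\cite{DGS}, and so yields tight designs.
Such a design lies on two spheres precisely when $|(u_i,e)|$ takes two values, as it does when $e=u_1$.
\end{remark}

\section{The case of two spheres}
\label{sec:two}

When $X$ is tight, the vectors $z_x$ are absent from Proposition~\ref{pro:angles}.
The points of $X$ on any one sphere then have the same weight $\omega_x$ and lift to equiangular lines.

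\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let the two spheres carry $N_1$ and $N_2$ points, with parameters $s_i,\sigma_i,\omega_i$ and $s_1<s_2$.
If $s_2=1$ then $N_2=1$, and $\sigma_1=0$ by Lemma~\ref{lem:moments} (b).
In this case, and also if $\rho=0$, the lift is equiangular by \eqref{eqn:off}.
So suppose, for a contradiction, that $s_2<1$ and $\rho\ne0$.
By Lemma~\ref{lem:moments} (b), we have $-1/m<\sigma_1<0<\sigma_2$.

First suppose that $\rho>0$.
Then $0<m\rho\sigma_1^2<1/(m-1)$.
The reciprocal of the squared cosine of the first class is $m/(1+m\rho\sigma_1^2)$, which lies strictly between $m-1$ and $m$.
By Proposition~\ref{pro:lines} (b), we have $N_1\leqslant2d-1=2n+1$.
Since $N>4d$, it follows that $N_2>2d$.
So $m/(1+m\rho\sigma_2^2)$ is an integer, which is at most $m-1$.
This gives $m\rho\sigma_2^2\geqslant1/(m-1)$, and hence $s_2>2/m$.
By the first identity in Lemma~\ref{lem:moments} (a),
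\[
N_2\omega_2(1-s_2)^2\leqslant\frac n2\cdot\frac{1-s_2}{s_2}<\frac{n(n+1)}4.
\]
The second identity then gives $N_1\omega_1>n(n+3)/4$.
By \eqref{eqn:diag}, we have $1/\omega_1>(n+1)/(n+2)$.
Therefore
\[
N_1>\frac{n(n+1)(n+3)}{4(n+2)}>2n+1
\]
for $n\geqslant7$, a contradiction.

Now suppose that $\rho<0$.
If $N_i>2d$ then the $i$th class has cosine $1/a_i$, where $a_i$ is odd and $h_i:=a_i^2-m\geqslant1$.
Since $m\geqslant10$, we have $a_i\geqslant5$.
By Proposition~\ref{pro:lines} (c),
\begin{equation}
\label{eqn:rel}
N_i\leqslant d+\frac{d(d-1)}{h_i+2}.
\end{equation}
At least one class has $N_i>2d$.
For this class, \eqref{eqn:rel} gives $25\leqslant a_i^2<2d-1$, so $d\geqslant14$.
It also gives $N_i\leqslant d(d+2)/3$, so the other class has at least $d(d-1)/6>2d$ points.
Thus \eqref{eqn:rel} applies to both classes, and adding yields
\[
\frac1{h_1+2}+\frac1{h_2+2}\geqslant\frac{d-3}{2(d-1)}\geqslant\frac{11}{26}.
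\]
If $h_1\ne h_2$ then they differ by at least $24$, and the left side is at most $10/27<11/26$.
Hence $h_1=h_2=h$ with $h\in\{1,2\}$.

It follows that $\sigma_2=-\sigma_1=\sigma$, where $m|\rho|\sigma^2=h/(m+h)$, and that all the weights equal $1/(\beta+|\rho|\sigma^2)$.
Since $1/\theta=1+\beta|\rho|$, Lemma~\ref{lem:moments} (c) becomes $N\sigma^2(1+\beta|\rho|)=\beta(\beta+|\rho|\sigma^2)$.
Using $N=(m-1)(m-2)/2$, we obtain
\[
(m\sigma)^2=\frac1{m-2}\left(2(m-1)-\frac{m(m-3)h}{m+h}\right).
\]
If $h=1$ then $(m\sigma)^2=(m^2+3m-2)/(m^2-m-2)>1$, which contradicts $\sigma_1>-1/m$.
If $h=2$ then $(m\sigma)^2=(8m-4)/(m^2-4)$.
Lemma~\ref{lem:moments} (b) says that $N_1(\beta+\sigma)=N_2(\beta-\sigma)$, and so
\[
(N_2-N_1)^2=\left(\frac{N\sigma}\beta\right)^2=\frac{(m-2)(2m-1)}{m+2}=2m-9+\frac{20}{m+2}.
\]
This is not an integer, since $m+2=a_1^2\geqslant25$.
\end{proof}

\section{Typical points and their Seidel matrix}
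\label{sec:seidel}

We return to an arbitrary proper design, with $|X|=N+k$.
We first show that the correction terms in \eqref{eqn:off} are small for most points.

\begin{lemma}
\label{lem:typical}
Let $L\geqslant1$ and $\delta=3L^2(k+1)/m$.
There is a set $Y\subseteq X$ with $|X\setminus Y|\leqslant2m^2/L+2(k+1)$ such that
\[
s_x\leqslant L/m\quad\text{and}\quad m\left(|\rho|\sigma_x^2+|z_x|^2\right)\leqslant\delta\qquad\text{for all }x\in Y.
\]
\end{lemma}
\begin{proof}
Since $\beta-\sigma_x=1-s_x\geqslant0$, we have $\beta-\sigma_x^2/\beta\leqslant2(1-s_x)$.
Thus \eqref{eqn:rho} and \eqref{eqn:diag} give
\[
1\leqslant2\omega_x(1-s_x)+\frac{\omega_x\sigma_x^2}{\beta\theta}+\omega_x|z_x|^2.
\]
Sum this over the points with $s_x>L/m$.
By Lemma~\ref{lem:moments} (a) and (c), there are at most $mn/L+1+k$ of them.

Next, set $\tau_x=|z_x|^2+\max(-\rho,0)\sigma_x^2$ and $t=L(k+1)/m^2$.
By \eqref{eqn:mass}, we have $\sum_x\omega_x\tau_x\leqslant k+1$.
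If $\tau_x>t$ then \eqref{eqn:diag} gives $1\leqslant\omega_x(1+\tau_x)\leqslant\omega_x\tau_x(1+1/t)$.
So there are at most $k+1+m^2/L$ such points.

Let $Y$ consist of the points of neither kind.
For $x\in Y$ we have $|\sigma_x|\leqslant L/m$.
Since $\rho<2$, it follows that $|\rho|\sigma_x^2+|z_x|^2\leqslant t+2L^2/m^2\leqslant\delta/m$.
\end{proof}

Assume that $\delta\leqslant1/2$, and define matrices indexed by $Y$ by
\[
H_{xy}:=\sqrt m\,(u_x,u_y),\qquad B_{xy}:=m(z_x,z_y)-m\rho\,\sigma_x\sigma_y.
\]
Then $\rank H\leqslant d$.
We can write $B_{xy}=(p_x,p'_y)$ with $|p_x|^2=|p'_x|^2\leqslant\delta$, and in particular $|B_{xy}|\leqslant\delta$.
By \eqref{eqn:off}, we have $H_{xy}^2=1-B_{xy}>0$ for $x\ne y$.
Let $S$ be the Seidel matrix of the signs of the off-diagonal entries of $H$, and set
\[
a_x:=\sqrt m\,(1-B_{xx})^{-1/2}.
\]
Write $(1-t)^{-1/2}=\sum_{l\geqslant0}b_lt^l$, so that $b_0=1$ and $0<b_l\leqslant1/2$ for $l\geqslant1$.
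Comparing entries, we obtain the key identity
\begin{equation}
\label{eqn:key}
S+\diag(a_x)=\sum_{l\geqslant0}b_l\,H\circ B^{\circ l}.
\end{equation}
Lemma~\ref{lem:norm} (a), applied to the vectors $m^{1/4}u_x\otimes p_x^{\otimes l}$ and $m^{1/4}u_x\otimes (p'_x)^{\otimes l}$, shows that
\begin{equation}
\label{eqn:tail}
\|H\circ B^{\circ l}\|_1\leqslant|Y|\sqrt m\,\delta^l.
\end{equation}
Since $|a_x-\sqrt m|\leqslant\sqrt m\,\delta$, we have the following corollary.

\begin{corollary}
\label{cor:near}
We can write $S+\sqrt m\,I=H+E$ with $\|E\|_1\leqslant2|Y|\sqrt m\,\delta$.
\end{corollary}

This is all that we need for our second main result.

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Suppose that $k+1\leqslant10^{-5}\Delta(m)$, and note that $\Delta(m)\leqslant3\sqrt m$.
Apply Lemma~\ref{lem:typical} with $L=16$.
For large $m$, we have $\delta\leqslant1/2$ and $m^2/4\leqslant|Y|\leqslant m^2$.
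The matrix $E$ of Corollary~\ref{cor:near} satisfies
\[
\frac{\|E\|_1}{|Y|}\leqslant\frac{1536(k+1)}{\sqrt m}<\frac1{20}.
\]
Let $a$ be an integer nearest to $\sqrt m$.
By Lemma~\ref{lem:neumann},
\[
\rank(S+aI)\leqslant\tfrac3{20}|Y|+O(m\log m)\leqslant|Y|/2
\]
for large $m$.
The same lemma now shows that $a$ is odd and that $|a-\sqrt m|\leqslant6144(k+1)/\sqrt m$.
Hence
\[
\Delta(m)\leqslant|a^2-m|\leqslant3\sqrt m\,|a-\sqrt m|\leqslant18432(k+1),
\]
contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:embed}]
An embedding is an identity $|v|^4=\sum_{i=1}^M(y_i,v)^4$ on $\R^d$.
Discard the zero terms and merge the proportional ones.
Remark~\ref{rem:converse} then gives a proper Euclidean $4$-design in $\R^{d-1}$ with at most $M$ points, and Theorem~\ref{thm:excess} applies.
\end{proof}

\section{Exact angles and reduction modulo a prime}
\label{sec:exact}

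In this section, we consider a sequence of tight designs with $m\to\infty$, and all asymptotic notation refers to this sequence.
To prove Theorem~\ref{thm:tight}, it suffices to show that every such sequence has a subsequence along which (a) and (b) hold.

If $\rho=0$ then the lift is equiangular with cosine $1/\sqrt m$, and we are done by Proposition~\ref{pro:lines} (a).
So assume that $\rho\ne0$.
Let $a$ be the integer nearest to $\sqrt m$.
By Theorem~\ref{thm:excess}, we have $\Delta(m)\leqslant10^5$.
Passing to a subsequence, we may therefore assume that $a$ is odd and that
\[
h:=a^2-m\qquad\text{and}\qquad\eta:=-\operatorname{sgn}\rho
\]
are constant.
Our aim is to show that $h=0$.

Set $\zeta_x:=\sqrt{m|\rho|}\,\sigma_x$.
Proposition~\ref{pro:angles} and Lemma~\ref{lem:moments} (b) become
\begin{equation}
\label{eqn:tight}
m(u_x,u_y)^2=1-\eta\zeta_x\zeta_y\quad(x\ne y),\qquad\frac1{\omega_x}=\beta+\frac{\eta\zeta_x^2}m,\qquad\sum_{x\in X}\omega_x\zeta_x(1-s_x)=0.
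\end{equation}
Apply Lemma~\ref{lem:typical} with $L=\log m$, so that $\delta=3(\log m)^2/m$ and $|X\setminus Y|=o(m^2)$.
We have $B_{xy}=\eta\zeta_x\zeta_y$ and $\zeta_x^2\leqslant\delta$ on $Y$.
Let $A:=S+aI$.
By Corollary~\ref{cor:near} and Lemma~\ref{lem:neumann}, we have $\rank A=o(m^2)$.
We rewrite \eqref{eqn:key} as
\begin{equation}
\label{eqn:key2}
\diag(a_x-a)=-A+\sum_{l\geqslant0}b_l\,H\circ B^{\circ l}.
\end{equation}
The left side is diagonal and the right side is close to a matrix of small rank.
This forces most of the $a_x$ to be close to $a$.
By rescaling rows and columns, we will show that most of them equal $a$.
Define $\zeta_*:=\sqrt{|h|}/a$.

\begin{lemma}
\label{lem:exact}
All but $o(m^2)$ points $x\in X$ lie in $Y$ and satisfy $\zeta_x=\pm\zeta_*$.
Furthermore, if $h\ne0$ then $\eta=\operatorname{sgn}h$.
\end{lemma}
\begin{proof}
The terms with $l=0$ and $l=1$ in \eqref{eqn:key2} each have rank at most $d$.

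First suppose that $h=0$.
Restrict \eqref{eqn:key2} to $Y'=\{x\in Y\;|\;\zeta_x\ne0\}$ and multiply it on both sides by $\diag(1/\zeta_x)$.
For large $m$, each diagonal entry $(a_x-a)/\zeta_x^2$ has absolute value at least $\sqrt m/3$.
By Lemma~\ref{lem:norm} (a), the terms with $l\geqslant2$ now sum to a matrix $E'$ with $\|E'\|_1\leqslant|Y'|\sqrt m\,\delta$.
Lemma~\ref{lem:norm} (b) gives $|Y'|\leqslant\rank A+2d+3\delta|Y'|$, whence $|Y'|=o(m^2)$.

Now suppose that $h\ne0$.
By \eqref{eqn:tail}, the terms with $l\geqslant2$ in \eqref{eqn:key2} sum to a matrix of norm at most $|Y|\sqrt m\,\delta^2$.
By Lemma~\ref{lem:norm} (b), the number of $x\in Y$ with $|a_x-a|\geqslant1/m$ is at most
\[
\rank A+2d+|Y|m^{3/2}\delta^2=o(m^2).
\]
For every other $x\in Y$, we have
\[
\eta\zeta_x^2=1-\frac m{a_x^2}=\frac h{a^2}+O(m^{-3/2}).
\]
Hence $\eta=\operatorname{sgn}h$ and $\zeta_x=\pm\zeta_*+O(1/m)$, uniformly in these $x$.

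Fix $\xi\in\{\zeta_*,-\zeta_*\}$.
Among the points just found to satisfy $\zeta_x=\xi+O(1/m)$, let $Y'$ be the set of those for which $t_x:=\zeta_x-\xi$ is nonzero.
It remains to show that $|Y'|=o(m^2)$.
Restrict \eqref{eqn:key2} to $Y'$ and use the identity
\[
\zeta_x^l\zeta_y^l=(\zeta_x^l-\xi^l)\xi^l+\xi^l\zeta_y^l+(\zeta_x^l-\xi^l)(\zeta_y^l-\xi^l).
\]
After summation over $l$, the first two terms contribute a matrix $D_1H+HD_2$ with $D_1$ and $D_2$ diagonal, which has rank at most $2d$.
Multiplying on both sides by $\diag(|t_x|^{-1/2})$, we find that $\diag((a_x-a)/|t_x|)$ differs by a matrix of rank at most $\rank A+2d$ from the matrix $E'$ with entries
\[
E'_{xy}=H_{xy}\sum_{l\geqslant1}b_l\eta^lg_l(x)g_l(y),\qquad\text{where}\quad g_l(x)=\frac{\zeta_x^l-\xi^l}{|t_x|^{1/2}}.
\]
For large $m$, both $\zeta_x^2$ and $\xi^2$ are at most $\delta$, so $g_l(x)^2\leqslant l^2\delta^{l-1}|t_x|$.
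Since $t_x=O(1/m)$, Lemma~\ref{lem:norm} (a) gives $\|E'\|_1=O(|Y'|/\sqrt m)$.

On the other hand, the function $\varphi(t)=\sqrt m\,(1-\eta t^2)^{-1/2}$ satisfies $\varphi(\zeta_x)=a_x$ and $\varphi(\xi)=a$.
Between $\xi$ and $\zeta_x$, we have $|\varphi'|=\sqrt{|h|}+o(1)$.
Thus $|a_x-a|/|t_x|\geqslant1/2$ for large $m$.
By Lemma~\ref{lem:norm} (b),
\[
|Y'|\leqslant\rank A+2d+O(|Y'|/\sqrt m),
\]
and so $|Y'|=o(m^2)$, as required.
\end{proof}

Let $T_\pm:=\{x\in Y\;|\;\zeta_x=\pm\zeta_*\}$.
The last identity in \eqref{eqn:tight} controls the sizes of these sets.

\begin{lemma}
\label{lem:balance}
Suppose that $h\ne0$.
Then $h>0$, and both $T_+$ and $T_-$ have $(1/4+o(1))m^2$ elements.
\end{lemma}
\begin{proof}
Suppose that $h<0$, so that $\eta=-1$ and $\rho>0$.
If $\zeta_x<0$ then $|\sigma_x|<1/m$, and hence
\[
\zeta_x^2<\frac\rho m<\frac1{m-1}\leqslant\zeta_*^2.
\]
Thus $T_-$ is empty, and $T_+$ contains all but $o(m^2)$ points.
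Each point with $\zeta_x<0$ has $\omega_x\leqslant2$, so these points contribute $o(m^{3/2})$ in absolute value to the sum in \eqref{eqn:tight}.
Each point of $T_+$ has $\omega_x\geqslant1$ and $s_x\leqslant1/2$, so it contributes at least $1/(2\sqrt m)$.
All other contributions are nonnegative.
The sum is therefore positive for large $m$, a contradiction.

Hence $h>0$ and $\eta=1$.
Now $\omega_x\leqslant2$ for all $x$, and $\sum_x\omega_x\zeta_x^2<m$ by \eqref{eqn:mass}.
By the Cauchy--Schwarz inequality, the $o(m^2)$ points outside $T_+\cup T_-$ contribute $o(m^{3/2})$ to the sum in \eqref{eqn:tight}.
On $T_+\cup T_-$, we have $\omega_x(1-s_x)=1+o(1)$ uniformly.
Since $\zeta_*$ has order $m^{-1/2}$, it follows that $|T_+|-|T_-|=o(m^2)$.
Finally, $|T_+|+|T_-|=m^2/2+o(m^2)$ by Lemma~\ref{lem:exact}.
\end{proof}

We will also use a theorem of P\'olya~\cite{Polya}: for a fixed integer $h\ne0$, the greatest prime factor of $a^2+h$ tends to infinity with the integer $a$.

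\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Suppose that $h\ne0$.
By Lemma~\ref{lem:balance}, we have $h>0$ and $\eta=1$.
By \eqref{eqn:tight}, distinct points $x,y\in T_+\cup T_-$ satisfy
\[
a^2(u_x,u_y)^2=
\begin{cases}
1,&\text{if }\zeta_x=\zeta_y;\\
(a^2+h)/(a^2-h),&\text{if }\zeta_x=-\zeta_y.
\end{cases}
\]
So the Gram matrix of the vectors $\sqrt a\,u_x$, for $x\in T_+\cup T_-$, has the form in Lemma~\ref{lem:modp}, with $\gamma^2=(a^2+h)/(a^2-h)$.
By P\'olya's theorem, for large $m$ there is a prime $p>2h$ that divides $a^2+h$.
This prime divides neither $a^2-h$ nor $a^2-1$.
Lemmas~\ref{lem:modp} and~\ref{lem:balance} now give
\[
(\sqrt2+o(1))\,m\leqslant d+2=m,
\]
which is false.

Therefore $h=0$, that is, $n+3=a^2$ with $a$ odd.
This proves (a).
By Lemma~\ref{lem:exact}, all but $o(m^2)$ points have $\zeta_x=0$.
By \eqref{eqn:tight}, these points lift to equiangular lines with cosine $1/\sqrt m$, which proves (b).
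\end{proof}

\end{document}
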